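\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\TT}{{\mathbb T}}

\title[An inner factor restores uniqueness]{An inner factor restores
uniqueness in the inverse scattering problem: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Kheifets and Yuditskii proved that an analytic scattering matrix
corresponds to only one Jacobi matrix of Szeg\"o class once its
reflection coefficient is multiplied by a suitable inner function. We
prove this directly. The inner function is a product of inner factors of
$s^2-\epsilon\det S$, where $s$ is the transmission coefficient, and
uniqueness comes from the Cauchy--Schwarz inequality and Fatou's lemma.
\end{abstract}

\maketitle

\section{The Szeg\"o class and its scattering representation}

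For the Toda lattice, the modulus of a reflection coefficient is the
``action'' part of the scattering data. Kheifets and Yuditskii
\cite{KhYu} showed that this part does not decide whether the inverse
problem has a unique solution. Analytic scattering matrices, as a rule,
have several solutions, yet each of them can be made to have just one by
inserting an inner factor (Theorem \ref{main} below).

Their proof starts from the uniqueness criterion of Volberg and
Yuditskii \cite{VYu}, a pair of identities for reproducing kernels. Two
lemmas reduce these identities to an approximation problem. That problem
is solved by Kheifets' theorem on regularization of $\gamma$--generating
pairs \cite{Kh}, which in turn relies on Katsnelson's work on
Arov--singular matrix functions \cite{K1,K2}. For later work on
regularity and its relation to uniqueness see \cite{VYu2,GKPY}.

We use none of the links of this chain, but we keep one of its ideas.
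Approximation by pseudocontinuable functions with a common inner
denominator goes back to Katsnelson \cite{K1,K2}, and Lemma \ref{cut} is
an elementary instance of it. Cut-off functions are also used to prove
regularity in \cite[Section 2]{VYu2}, following an idea of Aleksandrov.
The saving here comes from working on the side of the reflection
coefficient that remains analytic. There it suffices to show that certain
functions are square integrable, and one integration does this
(Lemma \ref{est}). Apart from textbook facts on Hardy spaces \cite{G}, we
quote only Theorem \ref{direct}, which sets up the inverse problem and
says nothing about uniqueness of its solution.

We write $m$ for the normalized Lebesgue measure on the unit circle $\TT$,
and $\langle\cdot,\cdot\rangle$, $\|\cdot\|$ for the scalar product and
norm of $L^2=L^2(m)$. The map
$$
f\mapsto\tilde f,\qquad \tilde f(t)=\bar t f(\bar t),
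$$
is a unitary involution of $L^2$ that interchanges $H^2$ and
$L^2\ominus H^2$. A function $f$ is \emph{symmetric} if
$f(\bar t)=\overline{f(t)}$. Outer functions are normalized to be positive
at the origin.

Consider a bounded Jacobi matrix on $l^2(\ZZ)$,
$$
Je_n=p_ne_{n-1}+q_ne_n+p_{n+1}e_{n+1},\qquad p_n>0,\quad q_n\in\mathbb R,
$$
and put $z(t)=t+1/t$. The matrix $J$ is of \emph{Szeg\"o class} if its
spectrum is $[-2,2]$ and its $2\times2$ spectral measure with respect to
$e_{-1},e_0$ has the form $\rho(x)\,dx$ with
$\log\det\rho(z(t))\in L^1$.

A \emph{scattering matrix} is a unitary--valued function
$$
S(t)=\begin{bmatrix}s_-&s\\ s&s_+\end{bmatrix}(t),\qquad t\in\TT,
$$
whose entries are symmetric and whose entry $s$ is outer. Let
$L^2_{s_\pm}$ be the completion of $L^2$ with respect to the scalar product
\begin{equation}\label{prod}
\langle f,u\rangle_{s_\pm}=\langle\tilde f+s_\pm f,\tilde u\rangle .
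\end{equation}
Since $2\|f\|^2_{s_\pm}=\|sf\|^2+\|\tilde f+s_\pm f\|^2$, the elements of
$L^2_{s_\pm}$ are measurable functions $f$ for which $sf$ and
$\tilde f+s_\pm f$ lie in $L^2$, and \eqref{prod} remains valid for
$f\in L^2_{s_\pm}$, $u\in L^2$. Finally, let $\ZZ_+=\{n\ge0\}$ and
$\ZZ_-=\{n<0\}$.

\begin{theorem}[{\cite[Theorems 0.1 and 0.2]{VYu}}]\label{direct}
To each $J$ of Szeg\"o class there correspond a unique scattering matrix
$S$ and a unique pair of unitary maps
$\mathcal F^\pm:l^2(\ZZ)\to L^2_{s_\pm}$ such that
\begin{equation}\label{rep}
\mathcal F^\pm J=z\mathcal F^\pm,\qquad
s\mathcal F^\pm x=\widetilde{\mathcal F^\mp x}+s_\mp\mathcal F^\mp x,\qquad
s\mathcal F^\pm(l^2(\ZZ_\pm))\subset H^2,
\end{equation}
and such that $\mathcal F^+e_n-t^n\to0$ in $L^2_{s_+}$ and
$\mathcal F^-e_{-n-1}-t^n\to0$ in $L^2_{s_-}$ as $n\to+\infty$. Every
scattering matrix corresponds to at least one $J$ of Szeg\"o class.
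\end{theorem}

We say that $S$ \emph{determines $J$ uniquely} if it corresponds to only
one such $J$.

\section{Uniqueness and the half--line subspace}

A Jacobi matrix can be recovered from its functional model as soon as the
image of one half--line is known. This gives the following sufficient
condition.

\begin{lemma}\label{uniq}
Let $S$ be a scattering matrix such that
\begin{equation}\label{cond}
f\in L^2_{s_-},\quad sf\in H^2\quad\Longrightarrow\quad f\in H^2 .
\end{equation}
Then $S$ determines a Jacobi matrix of Szeg\"o class uniquely.
\end{lemma}

\begin{proof}
Let $J$ correspond to $S$. For $x\in l^2(\ZZ_+)$ and $u\in H^2$, relations
\eqref{prod} and \eqref{rep} give
$$
\langle\mathcal F^-x,u\rangle_{s_-}=\langle s\mathcal F^+x,\tilde u\rangle=0 .
$$
Hence $H^2\subset\mathcal F^-(l^2(\ZZ_-))$, as was observed in
\cite[Lemma 1.7]{VYu}. The opposite inclusion follows from \eqref{rep} and
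\eqref{cond}. So $\mathcal F^-(l^2(\ZZ_-))=H^2$.

Let $J'$ also correspond to $S$, with maps $\mathcal G^\pm$, and let $P_n$
be the orthogonal projection onto the closed span of $\{e_k\}_{k\ge n}$.
The unitary operator $U=(\mathcal G^-)^{-1}\mathcal F^-$ satisfies
$UJU^*=J'$ and, by the first paragraph, commutes with $P_0$. Whenever $U$
commutes with $P_n$, it carries $P_nJ(I-P_n)$ to $P_nJ'(I-P_n)$, that is,
$$
p_n\langle\,\cdot\,,Ue_{n-1}\rangle\,Ue_n
=p_n'\langle\,\cdot\,,e_{n-1}\rangle\,e_n .
$$
As $p_n,p_n'>0$, the operator $U$ multiplies $e_{n-1}$ and $e_n$ by the
same unimodular constant. In particular, it also commutes with $P_{n-1}$
and $P_{n+1}$. By induction $U$ is a multiple of the identity, and $J'=J$.
\end{proof}

\section{The theorem and its proof}

The model examples in \cite{KhYu} are the scattering matrices with
\begin{equation}\label{ex}
s_\pm=\frac{1+\Delta}2,\qquad s=\frac{1-\Delta}2,
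\end{equation}
where $\Delta$ is a nonconstant symmetric inner function. It is shown
there that an analytic $S$ fails to determine $J$ uniquely unless it is
rational of degree at most two. An inner factor removes this defect.

\begin{theorem}[Kheifets--Yuditskii]\label{main}
Let $S$ be a scattering matrix with entries in $H^\infty$. Then there is a
symmetric inner function $\Phi$ such that
$$
S_\Phi=\begin{bmatrix}s_-\Phi&s\\ s&s_+\overline\Phi\end{bmatrix}
$$
determines a Jacobi matrix of Szeg\"o class uniquely.
\end{theorem}

For any symmetric inner $\Phi$, the matrix
$S_\Phi=\operatorname{diag}(\Phi,1)\,S\operatorname{diag}(1,\overline\Phi)$
is a scattering matrix. By Lemma \ref{uniq}, it is enough to make it
satisfy \eqref{cond}. The first of the next two lemmas constructs $\Phi$,
and the second verifies this condition.

\begin{lemma}\label{cut}
Let $S$ be a scattering matrix with entries in $H^\infty$. There are a
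symmetric inner function $\Phi$ and measurable functions $h_n$ on $\TT$
such that
\begin{equation}\label{h}
0\le h_n\le1,\qquad h_n\to1\ \text{a.e.},\qquad
\frac{\Phi h_n}{s^2}\in H^\infty .
\end{equation}
\end{lemma}

\begin{proof}
The function $D=-\det S$ is symmetric and inner. Comparing the
off--diagonal entries in $S^*=S^{-1}$, we get $s=D\bar s$. For
$\epsilon>0$ take the inner--outer factorization
$$
s^2+\epsilon D=D\,(|s|^2+\epsilon)=\theta_\epsilon w_\epsilon .
$$
The outer factor has modulus $|w_\epsilon|=|s|^2+\epsilon$ on $\TT$, so
$1/w_\epsilon\in H^\infty$. Both factors are symmetric, because the
factorization is unique. Since $s$ is outer, monotone convergence gives
$$
\theta_\epsilon(0)
=\frac{s(0)^2+\epsilon D(0)}{\exp\int_\TT\log(|s|^2+\epsilon)\,dm}
\longrightarrow1,\qquad\epsilon\to0 .
$$
Choose $\epsilon_n\to0$ so that
$\|\theta_{\epsilon_n}-1\|^2=2-2\theta_{\epsilon_n}(0)\le4^{-n}$, and put
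$$
\Phi=\prod_{n\ge1}\theta_{\epsilon_n},\qquad
h_n=\frac{|s|^2}{|s|^2+\epsilon_n}
=\frac{s^2}{\theta_{\epsilon_n}w_{\epsilon_n}} .
$$
The $n$th partial product differs from the preceding one by at most
$2^{-n}$ in norm, so the product converges in $H^2$ and almost everywhere
on $\TT$. Thus $\Phi$ is symmetric and inner. It is divisible by each
$\theta_{\epsilon_n}$, since $\theta_{\epsilon_n}H^2$ is closed. This
proves \eqref{h}.
\end{proof}

\begin{lemma}\label{est}
Let $S$ be a scattering matrix with $s_-\in H^\infty$, and let an inner
function $\Phi$ and functions $h_n$ satisfy \eqref{h}. If $sf\in H^2$ and
$g:=\tilde f+s_-\Phi f\in L^2$, then $f\in H^2$.
\end{lemma}

\begin{proof}
Put $F=sf$. The symmetry of $s$ gives $\tilde F=\bar s\tilde f$. By
\eqref{h}, $h_n\le C_n|s|^2$ for some constant $C_n$, so
$A_n:=\int_\TT h_n|\tilde f|^2\,dm$ is finite. Now
$$
h_n\,g\,\overline{\tilde f}
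=h_n|\tilde f|^2+s_-\,\frac{\Phi h_n}{s^2}\,F\,\overline{\tilde F}.
$$
Here $F\in H^2$ and $\overline{\tilde F}\in tH^2$, so the last term belongs
to $tH^1$ and has integral zero. Therefore, as $0\le h_n\le1$,
$$
A_n=\int_\TT h_n\,g\,\overline{\tilde f}\,dm\le\|g\|\,A_n^{1/2},
$$
that is, $A_n\le\|g\|^2$. By Fatou's lemma $\tilde f\in L^2$, and hence
$f\in L^2$. Since $f=F/s$ with $s$ outer, Smirnov's theorem gives
$f\in H^2$.
\end{proof}

Every $f\in L^2_{s_-\Phi}$ has $\tilde f+s_-\Phi f\in L^2$. So $S_\Phi$
satisfies \eqref{cond}, and Theorem \ref{main} is proved.

\medskip
We close with two remarks that are not needed for the theorem.

\begin{remark}
In the example \eqref{ex} the factor $\Phi$ is explicit. Here $D=-\Delta$,
and for $\epsilon=(1-r)^2/(4r)$, $0<r<1$, we have
$$
s^2+\epsilon D=\frac{r-\Delta}{1-r\Delta}\cdot\frac{(1-r\Delta)^2}{4r}.
$$
So one may take $\Phi=B\circ\Delta$, where $B$ is any infinite Blaschke
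product with zeros in $(0,1)$ and $B(0)>0$.
\end{remark}

\begin{remark}
The argument through \cite{Kh} does not require $s_+$ to be analytic. This
generality is available here too: for \emph{any} scattering matrix,
\eqref{h} holds with a symmetric Blaschke product that depends only on
$|s|$. Consequently, $s_-\in H^\infty$ suffices in Theorem \ref{main}.

Indeed, the sets $E_k=\{|s|\le2^{-k}\}$, $k\ge1$, satisfy
$\sum m(E_k)<\infty$, because $\log|s|\in L^1$. Cover each $E_k$ by short
arcs of total measure at most $m(E_k)+2^{-k}$. List all these arcs and
their complex conjugates, keeping repetitions, as
$I_j=\{t\in\TT:|t-\tau_j|\le\delta_j/2\}$, $j\ge1$, with $\tau_j\in\TT$ and
$0<\delta_j<1$. Then $\sum\delta_j<\infty$. Put $r_j=1-\delta_j$ and
$$
B_j=\frac{r_j-\bar\tau_jt}{1-r_j\bar\tau_jt},\qquad
\Phi=\prod_{j\ge1}B_j,\qquad
h_n=\prod_{j\ge n}\Bigl|\frac{1+B_j}2\Bigr|^2 .
$$
The Blaschke product $\Phi$ is symmetric, and $0\le h_n\le1$. Since
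$\int_\TT\log h_1\,dm=2\sum\log(1-\delta_j/2)>-\infty$, we have $h_1>0$
a.e., and so $h_n\to1$ a.e. The identity $B_j|1+B_j|^2=(1+B_j)^2$ shows
that $\Phi h_n$ is a bounded a.e.\ limit of $H^\infty$ functions, whence
$\Phi h_n\in H^\infty$. Finally,
$|1+B_j|/2\le|t-\tau_j|/\delta_j\le1/2$ on $I_j$. A point at which
$2^{-k-1}<|s|\le2^{-k}$ lies in at least $k$ of the arcs, so at this point
$h_n\le4^{n-1-k}\le4^n|s|^2$. By Smirnov's theorem,
$\Phi h_n/s^2\in H^\infty$.
\end{remark}

\end{document}
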